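\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks

\title{Sticky Channels Whose Capacity\\ Has No Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\Ca}{\mathsf{Cap}}
\newcommand{\KL}{D_\mathsf{KL}}
\newcommand{\GKL}{\widetilde{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\maketitle

\begin{abstract}
A central goal in the study of synchronization errors is an explicit expression for the capacity as a function of the noise parameter. We show that this goal is unattainable for natural sticky channels. Consider the $q$-ary channel that replaces each symbol by $1+kG$ copies of itself, where $G$ is geometric with parameter $p$. We first determine exactly when its capacity equals the rate of a simple zero-error code. For all but six pairs $(q,k)$, this happens on a nondegenerate interval of values of $p$. We then prove that, just outside this interval, the capacity fails to be three times continuously differentiable on a set of \emph{positive Lebesgue measure}. Hence it is not piecewise analytic, and no finite formula built from elementary functions, implicit equations and finite-dimensional optimization describes it. The theorem covers binary channels ($k\geq 6$) and the usual geometric sticky channel ($k=1$) over every alphabet of size at least four. For the binary channel with $k=1$ we obtain uncountably many singularities of the mean-limited capacity, but not of the capacity itself.
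\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{repeat channel} replaces each input symbol by a random number of copies of itself, independently across symbols. The best-known example is the deletion channel. Its capacity can now be computed to within a hundredth of a bit~\cite{Pap26}, but no formula for it is known. The natural place to look for a first formula is the class of \emph{sticky channels}, which always produce at least one copy. These channels preserve the runs of the input, and so reduce to memoryless channels on run lengths.

Cheraghchi and Ribeiro~\cite{CR19} gave analytical upper bounds for two sticky channels that match the numerical bounds to several digits over a wide range of parameters. They put forward an exact, explicit expression for the capacity curves as the ultimate aim. Exact capacities have since been found for some sticky channels in some ranges~\cite{Kov26,BPCR26}. All of this evidence is consistent with a simple picture, in which the capacity curve of a natural sticky channel consists of a few analytic pieces that meet at a few thresholds.

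We prove that this picture is false. Fix an alphabet size $q\geq2$ and an integer $k\geq 1$. The \emph{geometric sticky channel with step $k$} replaces each symbol by $D=1+kG$ copies, where
\[
\Pr[G=m]=(1-p)p^m,\quad m=0,1,2,\dots
\]
For $k=1$ this is the usual geometric sticky channel. For larger $k$, the extra copies arrive in bursts of length $k$. We write $\Ca(p)$ for the capacity in nats per input symbol.

\subsection{Previous work}

Mitzenmacher~\cite{Mit08} expressed the capacity of a sticky channel as a capacity per unit cost and bounded it numerically. Further bounds for the geometric sticky channel appear in~\cite{MTL12,ISW16}. The upper bounds of~\cite{CR19} use the duality framework of Cheraghchi~\cite{Che19}, a variant of a theorem of Abdel-Ghaffar~\cite{AG93}. We work in the same framework and use its notion of KL-gap. See~\cite{CR21} for a survey.

Kova\v{c}evi\'c~\cite{Kov26} gave the first nontrivial repeat channels with known capacity. He showed that the Shannon and zero-error capacities coincide for laws on $1+k\mathbb{Z}_{\geq0}$ that satisfy a pointwise domination condition. Geometric laws violate this condition, because their likelihood ratios are unbounded. Our Theorem~\ref{thm:exact} nevertheless uses his reference distribution and his divergence test. Bouette, Pearson, Con and Ribeiro~\cite{BPCR26} studied channels that add independent noise to each run length. For Bernoulli noise with parameter at most $1/2$, they found a capacity curve with two analytic pieces.

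Impossibility results for capacity formulas are known for classes of finite-state channels, and they rest on undecidability~\cite{EP18,Aga18,BSP20}. Our obstruction is of a different kind, since it concerns one explicit curve that is easy to approximate. It comes from the sparsity of the optimal input. Reading the support of an optimal input off the optimality conditions is an idea that goes back to Smith~\cite{Smi71}. The role of the growth rate of the cost is studied in~\cite{FA16}.

\subsection{Contributions}

Define
\[
\gamma(p)=\Big(\frac1k+\frac{p}{1-p}\Big)\log\frac1p,
\qquad\text{and let $C_0$ solve}\qquad (q-1)\sum_{i=1}^k e^{-C_0i}=1 .
\]
Words whose runs have length at most $k$ form a zero-error code of rate $C_0$, since the channel preserves run lengths modulo $k$.

\paragraph{The exactly solvable region}
We show that $\Ca(p)=C_0$ if and only if $\gamma(p)\leq C_0$ (Theorem~\ref{thm:exact}). For example, the quaternary geometric sticky channel has capacity exactly $\log 3$ when $p\geq p_c\approx0.826$, and larger capacity when $p<p_c$.

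\paragraph{No closed form}
Our main result, Theorem~\ref{thm:main}, holds for all pairs $(q,k)$ except $(3,1)$ and $(2,1),\dots,(2,5)$. Let $p_c$ be a solution of $\gamma(p_c)=C_0$. Among the parameters within distance $\eps$ of $p_c$ on the side where $\gamma>C_0$, \emph{all but a fraction $O(\sqrt\eps)$ have no neighborhood on which $\Ca$ is of class $C^3$}. This rules out closed forms in a strong sense (Corollary~\ref{cor:formula}). To our knowledge, it is the first such result for a channel with synchronization errors.

The mechanism is as follows. Just outside the solvable region, long runs become useful, but only at a very sparse sequence of lengths. These lengths drift with $p$, and since they are integers they must move in hops. Each hop creates a singularity, and hops occur at every scale. The main work is to show that neither simultaneous hops nor the infinitely many longer runs can cancel a singularity.

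\paragraph{The mean-limited capacity}
The function bounded in~\cite{CR19} is the capacity of the run-length channel under a mean constraint. We show that, for every $k$ and \emph{every} $p$, it is non-analytic at uncountably many values of the mean (Corollary~\ref{cor:mean}).

\paragraph{Limitations}
We do not settle the six exceptional pairs, which include the unconstrained binary channel with $k=1$. Nor do we treat channels with deletions. The singularities we find are numerically tiny: they obstruct exact formulas, not approximation.

\subsection{Notation}

Logarithms are natural. The total mass of a measure $P$ is $|P|$. We use $\KL(W\|Q)=\sum_y W(y)\log(W(y)/Q(y))$ also when $Q$ is not normalized. For $1\leq i\leq k$, \emph{class $i$} is the set $\{i,i+k,i+2k,\dots\}$. We write $\nabla g(y)=g(y+k)-g(y)$. The symbol $\Theta(a)$ stands for a \emph{positive} quantity lying between two constant multiples of $a$.

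\subsection{Organization}

Section~\ref{sec:red} sets up the duality, and Section~\ref{sec:exact} treats the solvable region. Section~\ref{sec:pair} analyzes inputs with two run lengths. Section~\ref{sec:chains} builds optimal inputs with one run length per scale. Section~\ref{sec:sing} proves the main results.

\section{Reduction to a memoryless channel and duality}\label{sec:red}

A run of length $x$ becomes a run of length $Y_x$, which is a sum of $x$ independent copies of $D$. Its law is
\[
W_x(x+km)=\binom{m+x-1}{m}(1-p)^xp^m,\quad m=0,1,\dots
\]
We have $\E[Y_x]=\mu x$ with $\mu=1+kp/(1-p)$, so $\gamma=(\mu/k)\log(1/p)$. Let $H(x)$ be the entropy of $Y_x$.

\begin{thm}[\cite{Mit08} for $q=2$; {\cite[Theorem 1]{Kov26}} in general]\label{thm:red}
We have $\Ca(p)=\sup_X\big(I(X;Y_X)+\log(q-1)\big)/\E[X]$, where $X$ ranges over finitely supported distributions on the positive integers.
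\end{thm}

It is convenient to drop the normalization of the input. Let $s>0$, and let $P$ be a finitely supported nonnegative measure with output $Q=\sum_xP(x)W_x$. Put
\[
F(P)=\sum_xP(x)\big(\KL(W_x\|Q)-sx+1\big),\qquad \Phi(p,s)=\sup_PF(P).
\]
Optimizing over $|P|$ gives
\begin{equation}\label{eq:legendre}
\log\Phi(p,s)=\sup_X\big(I(X;Y_X)-s\E[X]\big).
\end{equation}
This is finite, because $I(X;Y_X)\leq\log(e\E[X])$. It is convex in $s$, with slope at most $-1$. By Theorem~\ref{thm:red}, a positive capacity is the unique solution $s$ of
\begin{equation}\label{eq:cap}
\Phi(p,s)=1/(q-1).
\end{equation}

The \emph{KL-gap} of a measure $Q'$ is $\Delta_{Q'}(x)=sx-\KL(W_x\|Q')$. Whenever it is finite on the support of $P$, expanding the definitions gives
\begin{equation}\label{eq:identity}
F(P)=|Q'|-\sum_xP(x)\Delta_{Q'}(x)-\GKL(Q\|Q').
\end{equation}
Here $\GKL(Q\|Q')=\sum_y(Q\log(Q/Q')-Q+Q')$, and
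\begin{equation}\label{eq:hell}
\sum_y\big(\sqrt{Q}-\sqrt{Q'}\big)^2\leq\GKL(Q\|Q')\leq\sum_y\frac{(Q-Q')^2}{Q'}.
\end{equation}

\begin{lem}\label{lem:dual}
\textup{(a)} For a finite set $T$, the function $F$ has a unique maximizer $P_T$ among measures supported in $T$. Denote its output, gap and value by $Q_T$, $\Delta_T$ and $\Phi_T$. Then $\Delta_T\geq0$ on $T$, with equality wherever $P_T>0$. Moreover, $\Phi_T=|P_T|$ and $P_T(x)\leq e^{-sx}$.

\textup{(b)} If $\Delta_{Q'}\geq0$ on a set $S$, then $F(P)\leq|Q'|+\sum_{t\in S'}e^{-st}$ for every $P$ supported in $S\cup S'$.
\end{lem}
\begin{proof}
The function $F$ is $-\sum Q\log Q$ plus a linear term, and the $W_x$ are linearly independent. So $F$ is strictly concave, and it tends to $-\infty$ as $|P|\to\infty$. Since $\partial F/\partial P(x)=-\Delta_Q(x)$, the conditions on $\Delta_T$ are the first-order conditions, and they give $\Phi_T=|P_T|$. If $Q\geq wW_x$, then $\Delta_Q(x)\geq sx+\log w$. This proves $P_T(x)\leq e^{-sx}$. It also shows that $Q'+\sum_{t\in S'}e^{-st}W_t$ has nonnegative gap on $S\cup S'$, so (b) follows from~\eqref{eq:identity}.
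\end{proof}

Inputs from different classes have disjoint outputs. Hence $F$ is a sum over classes, and each class can be optimized separately. Let $B_x(x+km)=\binom{m+x-1}{m}$, and let $B_x(y)=0$ for all other $y$. Then
\[
Q(y)=p^{y/k}R(y),\qquad R=\sum_xe^{b_x}B_x,\qquad e^{b_x}=P(x)(1-p)^xp^{-x/k}.
\]
With $\alpha=\gamma(p)-s$, the gap becomes
\begin{equation}\label{eq:gap}
\Delta_Q(t)=-\alpha t+H(t)+\E[\log R(Y_t)].
\end{equation}
The functions $B_x$ do not depend on $p$. For $y=x+km$ we have $1\leq B_x(y)\leq2^y$ and
\begin{equation}\label{eq:incr}
\nabla\log B_x(y)=\log\Big(1+\frac{x-1}{m+1}\Big).
\end{equation}
Thus, within a class, $B_x$ is nondecreasing, and so is $B_x/B_u$ for $x>u$.

\section{The exactly solvable region}\label{sec:exact}

In this section we assume $(q,k)\neq(2,1)$, so that $C_0>0$. Let $P_0(i)=e^{-si}$ for $1\leq i\leq k$, with output $Q_0$ and gap $\Delta_0$. Clearly $\Delta_0(i)=0$ for $i\leq k$.

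Adding an independent nonconstant variable strictly increases entropy, so $c=\min_{i\leq k}(H(i+k)-H(i))$ is positive. Since $B_i$ is nondecreasing, \eqref{eq:gap} shows that every $t>i$ in class $i$ satisfies
\begin{equation}\label{eq:base}
\Delta_0(t)\geq c-\alpha(t-i).
\end{equation}

\begin{thm}\label{thm:exact}
We have $\Ca(p)=C_0$ if $\gamma(p)\leq C_0$, and $\Ca(p)>C_0$ otherwise.
\end{thm}
\begin{proof}
Take $s=C_0$, so that $F(P_0)=|Q_0|=1/(q-1)$. If $\alpha\leq0$, then $\Delta_0\geq0$ everywhere by~\eqref{eq:base}, and Lemma~\ref{lem:dual}(b) gives $\Phi=1/(q-1)$. If $\alpha>0$, then $\Delta_0(t)=-\alpha t+O(\log t)$ is negative for some $t$. By Lemma~\ref{lem:dual}(a), $P_0$ is then not optimal, so $\Phi>1/(q-1)$. Now apply~\eqref{eq:cap}.
\end{proof}

To use $\alpha$ as a parameter along the capacity curve, we need the curve to be nearly flat next to this region.

\begin{lem}\label{lem:lip}
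Suppose $\gamma(p_c)=C_0$. The Lipschitz constant of $\Ca$ on a neighborhood of $p_c$ tends to $0$ as the neighborhood shrinks.
\end{lem}
\begin{proof}
Let $(p,s)$ be close to $(p_c,C_0)$, with $|\alpha|\leq\eps$. Put $N_0=c/(2\eps)$ and $P=P_{\{1,\dots,N\}}$, where $N\geq k$. Apply~\eqref{eq:identity} with $Q'=Q_0+\sum_{t>N_0}e^{-st}W_t$. Using $F(P)\geq|Q_0|$ and~\eqref{eq:base}, we get
\[
\frac c2\sum_{k<t\leq N_0}P(t)\leq\sum_{t>N_0}e^{-st}.
\]
Together with $P(t)\leq e^{-st}$, this gives $\sum_{t>k}t^2\sqrt{P(t)}=o(1)$ as $\eps\to0$, uniformly in $N$.

Now keep $P$ and $s$ fixed. At any $p$ near $p_c$,
\[
\frac{\partial F}{\partial p}=\sum_{x,y}P(x)W_x(y)\,\frac{y-\mu x}{kp}\,\log\frac{P(x)W_x(y)}{Q(y)}.
\]
For $x\leq k$, the summand is at most $O(y)(Q(y)-P(x)W_x(y))$ in absolute value. These terms total $O(\sum_{t>k}tP(t))$. For $x>k$, the logarithm is at most $\log(1/P(x))+O(y)$ in absolute value. These terms total $O(\sum_{t>k}t^2\sqrt{P(t)})$. So the derivative is $o(1)$.

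Letting $N\to\infty$, we see that $\Phi$ is $o(1)$-Lipschitz in $p$ near $(p_c,C_0)$. Since $\log\Phi$ has slope at most $-1$ in $s$, the claim follows from~\eqref{eq:cap} and $\Ca(p_c)=C_0$.
\end{proof}

\section{Inputs with two run lengths}\label{sec:pair}

Our results on singularities all follow from the next theorem, whose proof is completed in Section~\ref{sec:sing}.

\begin{thm}\label{thm:curve}
Let $p:[0,\alpha_0]\to(0,1)$ be Lipschitz, and let $s(\alpha)=\gamma(p(\alpha))-\alpha$. Call $\alpha$ \emph{smooth} if both $p(\cdot)$ and $\Phi(p(\cdot),s(\cdot))$ are of class $C^3$ in a neighborhood of $\alpha$. Then the smooth points of $[\eps,2\eps]$ have measure $O(\eps^{3/2})$ as $\eps\to0$.
\end{thm}

From now on, $\eps$ is small and $\alpha\in[\eps,2\eps]$. Implied constants depend only on $k$, $p(0)$ and the Lipschitz constant. The notation $o(1)$ refers to $\eps\to0$, uniformly in all other variables. We fix a sufficiently large constant $K_0$. All run lengths lie in one class unless stated otherwise. Put
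\[
L=\log(1/\eps),\qquad\lambda=L/\eps.
\]
To a run length $x\geq\lambda/6$ we attach the scales
\[
\rho=\sqrt{L/x},\qquad\eta=\eps\rho,\qquad\delta=\eps\rho^2.
\]
Note that $\eps\geq1/x$, $L\leq\log x$, $\rho=o(1)$ and $\delta\geq x^{-2}$. We call a quantity \emph{negligible} if it is $O(x^{-5})$.

\subsection{Estimates for the negative binomial distribution}

We use
\begin{equation}\label{eq:entropy}
H(t)=\tfrac12\log t+c_0(p)+c_1(p)/t+O(t^{-2}),\qquad\partial_pH(t)=O(\sqrt t).
\end{equation}
The expansion is classical~\cite{Kne98}. It follows, uniformly for $p$ in compact sets, by Taylor expanding the log-gamma terms of $\log W_t(Y_t)$ about the mean. For the derivative, write
\[
\partial_pH(t)=-\E\Big[\frac{Y_t-\mu t}{kp}\log\big(\sqrt t\,W_t(Y_t)\big)\Big].
\]
We have $W_t=O(t^{-1/2})$. Splitting at $|Y_t-\mu t|=e^{a/2}\sqrt t$ and using Chebyshev's inequality gives $\Pr[\sqrt t\,W_t(Y_t)\leq e^{-a}]=O(e^{-a/2})$. So the logarithm has bounded second moment, and Cauchy--Schwarz applies.

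Let $\cY=\{y:|y-\mu x|\leq x^{0.6}\}$ and $\sigma=k\sqrt{xp}/(1-p)$. For $|t-x|\leq x^{0.55}$ and $y\in\cY$, Stirling's formula gives
\begin{equation}\label{eq:llt}
W_t(y)=(1+o(1))\frac{k}{\sigma\sqrt{2\pi}}\,e^{-(y-\mu t)^2/(2\sigma^2)}.
\end{equation}
By the Chernoff bound, outputs outside $\cY$ contribute negligibly to the expectation of any function that is polynomially bounded in $y$. Also, for every $t$ we have $\Pr[Y_t\geq y]\leq e^{-\Omega(y)}$ when $y\geq2\mu t$.

Finally, let $g$ have polynomial growth, and let $G$ be independent of $Y_t$. Then
\begin{equation}\label{eq:diff}
\nabla_t\E[g(Y_t)]=\sum_{j\geq0}\Pr[Y_k>kj]\,\E[\nabla g(Y_t+kj)],
\qquad
\partial_p\E[g(Y_t)]=\frac{t\,\E[\nabla g(Y_t+kG)]}{(1-p)^2}.
\end{equation}
The first identity is a telescoping sum. The second follows by differentiating the generating function of $Y_t$. Iterating gives formulas for $\nabla_t^2$ and $\nabla_t\partial_p$.

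In all of these formulas, a difference of $g$ is summed against the convolution of $W_t$ with a nonnegative, exponentially decaying kernel. For $|t-x|\leq x^{0.55}$, the ratio $W_t(y-k)/W_t(y)$ increases with $y$ and equals $1+o(1)$ on $\cY$. So each such convolution is $\Theta(W_t(y))$ on $\cY$.

\subsection{The gap of a single run length}

Let $|b_u|\leq K_0u$. The gap of $R=e^{b_u}B_u$ is
\[
U_u(t)=-\alpha t+H(t)+b_u+\E[\log B_u(Y_t)].
\]

\begin{lem}\label{lem:single}
There is a constant $A$ for which the following hold.

\textup{(a)} $U_u(t)\geq u$ for $Au\leq t\leq2\lambda u/9$, and $U_u(t)\leq-u$ for $1.9\lambda u\leq t\leq2\lambda u$.

\textup{(b)} For $t\geq\lambda u/10$, we have $\nabla U_u(t)=-\alpha k+O(\eps/L)$ and $\nabla^2U_u(t)=O(\eps/t)$.
\end{lem}
\begin{proof}
Let $t=zu$ with $z\geq2$. The bounds $(n/j)^j\leq\binom nj\leq(en/j)^j$, the inequality $Y_t\geq t$ and Jensen's inequality give $\E[\log B_u(Y_t)]=(u-1)\log z+O(u)$. Hence
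\[
U_u(t)/u=-\alpha z+\big(1-\tfrac1{2u}\big)\log z+O(1).
\]
The lower bound $\frac12\log z-2\eps z-O(1)$ is concave in $z$. It exceeds $1$ at a large constant $z=A$, and at $z=2\lambda/9$, where it equals $(1/18+o(1))L$. The upper bound in (a) follows from $\alpha\geq\eps$.

For (b), \eqref{eq:incr} gives $\nabla\log B_u(y)=O(u/t)$ and $\nabla^2\log B_u(y)=O(u/t^2)$ for all $y\geq t$. Now use~\eqref{eq:entropy} and~\eqref{eq:diff}.
\end{proof}

\subsection{Adding a much longer run length}

Keep $u$ and $b_u$ fixed. A \emph{pair} $(x,b)$, with $\lambda/6\leq x/u\leq3\lambda$ and $-\infty\leq b\leq K_0x$, stands for $R=e^{b_u}B_u+e^bB_x$. Define
\[
r=b-b_u+\log\frac{B_x}{B_u},\qquad f=\log(1+e^r),\qquad\pi=\frac{e^r}{1+e^r},\qquad\theta(t)=\E[\pi(Y_t)].
\]
Thus $\pi(y)$ is the posterior probability of $x$, and the gap of the pair is
\[
\Psi(t)=U_u(t)+\E[f(Y_t)].
\]
The function $f$ is nondecreasing and $O(y)$. By~\eqref{eq:incr}, on $\cY$ we have $\nabla r=\log(1/p)+o(1)$ and $\nabla^2r=O(1/x)$. Therefore, on $\cY$,
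\begin{equation}\label{eq:soft}
\nabla f=\Theta(\pi),\qquad\nabla\pi=\Theta(e^{-|r|}),\qquad\nabla^2f=\Theta(e^{-|r|})+O(\pi/x).
\end{equation}
We say that $t$ is \emph{near} $x$ if $|t-x|\leq3k$. For such $t$, \eqref{eq:llt}, \eqref{eq:diff} and Lemma~\ref{lem:single}(b) give
\begin{equation}\label{eq:slope}
\nabla\Psi(t)=-\alpha k+o(\eps)+\Theta(\theta(x)).
\end{equation}
Call the pair \emph{balanced} if $\theta(x)=\Theta(\eps)$. By~\eqref{eq:slope}, this holds whenever $\nabla\Psi$ vanishes near $x$.

\begin{lem}\label{lem:balanced}
Let $(x,b)$ be balanced.

\textup{(a)} We have $|b|\leq K_0x$. For $t$ near $x$,
\begin{gather*}
\theta(t)=\Theta(\eps),\qquad\nabla\theta(t)=\Theta(\eta),\qquad\nabla^2\Psi(t)=\Theta(\eta),\qquad\E[f(Y_t)]=O(\eps/\rho)=o(u),\\
\partial_p\E[f(Y_t)]=O(\eps x),\qquad\nabla_t\partial_p\E[f(Y_t)]=O(\eta x).
\end{gather*}

\textup{(b)} Suppose that $\Psi(x)$ is negligible and that $\Psi(x\pm k)\geq0$ up to negligible errors. Then $\Psi(t)>0$ whenever $\lambda u/5\leq t\leq\lambda x/5$ and $|t-x|\geq2k$.
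\end{lem}
\begin{proof}
Let $y^*$ be the first output with $r(y^*)\geq0$, and put $\zeta_t=(y^*-\mu t)/\sigma$. If $\zeta_x<0$, then $\theta(x)=\Omega(1)$. If $\zeta_x>x^{0.06}$, then $\theta(x)$ is negligible. Neither case is balanced.

On $\cY$, the function $e^{-|r|}$ decays geometrically on both sides of $y^*$. The function $\pi$ decays geometrically below $y^*$ and is at least $1/2$ from $y^*$ on. Let $|t-x|\leq x^{0.55}$ and $-1\leq\zeta_t\leq x^{0.06}$. Summing~\eqref{eq:llt} gives, up to negligible errors,
\begin{gather}
\varphi(t):=\E[e^{-|r(Y_t)|}]=\Theta\Big(\frac{e^{-\zeta_t^2/2}}{\sqrt x}\Big),\qquad
\theta(t)=\Theta\Big(\frac{e^{-\zeta_t^2/2}}{1+|\zeta_t|}\Big),\label{eq:gauss}\\
\E\big[\pi(Y_t)(1+|Y_t-y^*|)\big]=O\Big(\frac{\theta(t)\sqrt x}{1+|\zeta_t|}\Big),\qquad
\E\big[e^{-|r(Y_t)|}|Y_t-y^*|\big]=O(\varphi(t)).\label{eq:moments}
\end{gather}
Hence $\zeta_x=(1+o(1))\sqrt{2L}$ and $\varphi(x)=\Theta(\eta)$.

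From $r(y^*)\geq0$ we get $b\geq-K_0u-y^*\geq-(2\mu+1)x\geq-K_0x$. On $\cY$ we have $f=O(\pi\cdot(1+|y-y^*|))$, which with~\eqref{eq:moments} bounds $\E[f(Y_t)]$. Here $\eps/\rho=O(\sqrt{\eps u})$. The other claims in (a) follow from~\eqref{eq:diff}, \eqref{eq:soft} and Lemma~\ref{lem:single}(b), since $\eps/x=o(\eta)$.

For (b), let $t_1$ be the first input with $\mu t_1\geq y^*$. We consider four ranges.
\begin{itemize}
\item We have $U_u(x)=-O(\eps/\rho)$ and $\nabla U_u\leq-\eps/2$. So there is a constant $K$ such that $\Psi(t)\geq U_u(t)>0$ for $\lambda u/5\leq t\leq x-K/\rho$.
\item For $x-K/\rho\leq t\leq t_1$, \eqref{eq:gauss} gives $\varphi(t)=\Omega(\eta)$ and $\theta(t)=O(\sqrt x\,\varphi(t))$. Therefore
\[
\nabla^2\Psi(t)=\Theta(\varphi(t))+O\big((\theta(t)+\eps)/x\big)=\Omega(\eta).
\]
By the hypotheses at $x$ and $x\pm k$, this convexity makes $\Psi$ positive at the points of this range with $|t-x|\geq2k$.
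\item For $t_1\leq t\leq Ax$, we have $y^*\leq Y_t\leq2\mu Ax$ with probability at least $1/3$. On that event $\nabla f(Y_t)=\Omega(1)$ by~\eqref{eq:incr}. So $\nabla\Psi(t)\geq\Omega(1)-O(\eps)>0$.
\item For $Ax\leq t\leq\lambda x/5$, we have $\Psi(t)\geq U_x(t)>0$, by Lemma~\ref{lem:single}(a) with $(x,b)$ in place of $(u,b_u)$.\qedhere
\end{itemize}
\end{proof}

The next lemma provides two operations on pairs. The first shows that moving $x$ by one step changes the slope of the gap by much less than its second difference $\eta$.

\begin{lem}\label{lem:ops}
Let $(x,b)$ be balanced.

\textup{(a) (Moving.)} For $x'=x\pm k$, there is a balanced pair $(x',b')$ whose gap $\Psi'$ satisfies $\Psi'(t)=\Psi(t)+O(\eta)$ and $\nabla\Psi'(t)=\nabla\Psi(t)+O(\delta)$ for $t$ near $x$.

\textup{(b) (Reweighting.)} Changing $b$ by $\beta=O(1)$ keeps the pair balanced. For $t$ near $x$, it changes $\Psi(t)$ by $\Theta(\eps)\beta$ and $\nabla\Psi(t)$ by $\Theta(\eta)\beta$. In particular, if $\Psi(x)=O(\eps)$, there is a balanced pair $(x,\hat b)$ with
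\[
\hat\Psi(x)=0,\qquad\nabla\hat\Psi(t)=\nabla\Psi(t)-\Theta(\rho)\Psi(x).
\]
\end{lem}
\begin{proof}
(a) Choose $b'$ so that $r'(y^*)=r(y^*)$. By~\eqref{eq:incr}, $\nabla(r'-r)=O(1/x)$ on $\cY$, so $r'-r=O(|y-y^*|/x)=o(1)$ there. Hence, on $\cY$, we have $\pi'=(1+o(1))\pi$ and
\[
f'-f=O\Big(\frac{\pi\,|y-y^*|}{x}\Big),\qquad\nabla(f'-f)=O\Big(\frac{\pi+e^{-|r|}|y-y^*|}{x}\Big).
\]
Now apply~\eqref{eq:diff} and~\eqref{eq:moments}.

(b) We have $\partial_b\Psi(t)=\theta(t)$ and $\partial_b\nabla\Psi(t)=\nabla\theta(t)$. While the pair is balanced, $\partial_b\theta(x)=O(\varphi(x))=o(\eps)$. So a bounded change in $b$ multiplies $\theta(x)$ by $1+o(1)$, and Lemma~\ref{lem:balanced}(a) applies throughout.
\end{proof}

\section{Chains of run lengths}\label{sec:chains}

A \emph{chain} in class $i$ is a subset $T=\{x_0,\dots,x_n\}$ of the class with $x_0=i$ and $\lambda/5\leq x_j/x_{j-1}\leq2\lambda$. Let $b_0,\dots,b_n$ and $R$ be the parameters of $P_T$. For $j\geq1$, put
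\[
g_j^\pm=\Delta_T(x_j\pm k).
\]
At a given $\alpha$, we call $T$
\begin{itemize}
\item \emph{regular} if $P_T(x_j)>0$ and $g_j^\pm>-\eps/2$ for all $j\geq1$;
\item \emph{valid} if it is regular and all $g_j^\pm\geq0$;
\item \emph{strictly valid} if it is regular and all $g_j^\pm\geq x_n^{-3}$.
\end{itemize}
When we work at level $j$, we write $u=x_{j-1}$ and $x=x_j$. The symbols $\Psi,\theta,\rho,\eta,\delta$ then refer to the pair $(x_j,b_j)$.

\subsection{The structure of a regular chain}

Lemma~\ref{lem:dual}(a) gives $b_j\leq K_0x_j$ and $\log R(y)\leq O(y)$ for every chain. By~\eqref{eq:gap}, the condition $\Delta_T(i)\geq0$ then yields $0\leq O(1)+\Pr[Y_i<x_1]\,b_0$. Hence $|b_0|\leq K_0x_0$.

\begin{lem}\label{lem:two}
Let $j\geq1$, and suppose $|b_l|=O(x_l)$ for all $l<j$. Put $R_j=e^{b_{j-1}}B_u+e^{b_j}B_x$. Then $\E[Y_t\log(R/R_j)(Y_t)]$ is negligible for $t$ near $x$. In particular, so is $\Delta_T(t)-\Psi(t)$.
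\end{lem}
\begin{proof}
Longer run lengths contribute only when $Y_t\geq x_{j+1}$. This event has probability $e^{-\Omega(x_{j+1})}$, and $\log(R/R_j)=O(y)$.

Shorter run lengths exist only if $j\geq2$, and then $u\geq\sqrt{x/10}$. Let $v\leq5u/\lambda$ be one of them. At the first point $y_0\geq\lambda u/10$ of the class,
\[
B_u(y_0)\geq\Omega(\lambda)^{u-1},\qquad B_v(y_0)\leq(ey_0/v)^v\leq O(\lambda^2)^{5u/\lambda}\leq e^u.
\]
The ratio $B_v/B_u$ is nonincreasing, and the coefficients differ by a factor $e^{O(u)}$. So for all $y\geq y_0$, the shorter run lengths together contribute at most $e^{-u}R_j(y)$ to $R(y)$.
\end{proof}

\begin{lem}\label{lem:structure}
If $T$ is regular, then for every $j\geq1$ the pair $(x_j,b_j)$ is balanced, $|b_j|\leq K_0x_j$, and $g_j^++g_j^-=\Theta(\eta)$. If $T$ is valid, then $\Delta_T(t)\geq0$ for all $t\leq\lambda x_n/5$ in its class.
\end{lem}
\begin{proof}
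We use induction on $j$. Since $\Delta_T(x)=0$, Lemma~\ref{lem:two} gives $\nabla\Psi(x)\geq-\eps/2$ and $\nabla\Psi(x-k)\leq\eps/2$, up to negligible errors. By~\eqref{eq:slope}, the pair is balanced. Lemma~\ref{lem:balanced}(a) gives the other two claims.

Now let $T$ be valid. Dropping terms from $R$ can only decrease the gap. So Lemma~\ref{lem:balanced}(b) at level $j$ covers the range $\lambda x_{j-1}/5\leq t\leq\lambda x_j/5$.

It remains to treat $i<t\leq\lambda i/5$, where $\Delta_T(t)\geq U_i(t)$. We have $U_i(i)=\Delta_T(i)-o(1)=-o(1)$. As in~\eqref{eq:base}, this gives $U_i(t)\geq c-o(1)>0$ for $t\leq Ai$. Lemma~\ref{lem:single}(a) covers the rest.
\end{proof}

\subsection{How a chain moves}

The maximizer $P_T$ is unique, so it is continuous in $\alpha$. Regularity is therefore an open condition. By Lemma~\ref{lem:structure}, the weights of a regular chain stay bounded away from $0$. So regularity can be lost only when some $g_j^\pm$ reaches $-\eps/2$.

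\begin{lem}\label{lem:motion}
On an interval where $T$ is regular, each $g_j^\pm$ is locally Lipschitz in $\alpha$, and almost everywhere
\[
\frac{dg_j^+}{d\alpha}=\Theta\big(\sqrt{Lx_j}\big),\qquad\frac{dg_j^-}{d\alpha}=-\Theta\big(\sqrt{Lx_j}\big).
\]
If $p(\cdot)$ is of class $C^3$ there, then so is $\Phi_T$, and $|\Phi_T'''|\leq(2x_n)^{O(1)}(1+\|p\|_{C^3})^3$.
\end{lem}
\begin{proof}
The case $n=0$ is trivial. Otherwise, the parameters solve the equations $\Delta_T(x_j)=0$. The Jacobian of this system in $b$ is the stochastic matrix
\[
M_{jl}=\E\big[e^{b_l}B_{x_l}(Y_{x_j})/R(Y_{x_j})\big].
\]
Its diagonal entries are $\Omega(\eps)$, and $M_{jl}\leq e^{-\Omega(x_l)}$ for $l>j$. Use the norm $\|v\|=\max_j|v_j|/x_j$. Then
\begin{equation}\label{eq:dom}
(Mv)_j=M_{jj}v_j+O(x_j\|v\|/\lambda).
\end{equation}
Since $1/\lambda=\eps/L=o(\eps)$, the matrix $M$ is invertible, and $\|M^{-1}\|=O(1/\eps)$.

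By the implicit function theorem, $b$ is a smooth function of $(p,\alpha)$. The partial derivatives of~\eqref{eq:gap} at $t=x_j$, up to order three in $(b,p,\alpha)$, are $x_n^{O(1)}$. Indeed, derivatives in $b$ produce polynomials in posterior probabilities, and derivatives in $p$ produce polynomials in $Y_t$ and $t$. Since $1/\eps\leq x_n$ and $\Phi_T=|P_T|$, the last claim follows.

For the first claim, let primes denote derivatives in $\alpha$. We have
\begin{equation}\label{eq:total}
\Delta_T(t)'=Z(t)+\sum_lb_l'\,\E\big[e^{b_l}B_{x_l}(Y_t)/R(Y_t)\big],
\end{equation}
where $Z(t)=-t+p'\,\partial_p\big(H(t)+\E[\log R(Y_t)]\big)$ and $R$ is held fixed in $\partial_p$.

Clearly $Z(x_0)=O(1)$. At a level $j\geq1$ and for $t$ near $x$, Lemma~\ref{lem:two} lets us replace $\log R$ by $b_{j-1}+\log B_u+f$. By~\eqref{eq:entropy}, \eqref{eq:diff} and Lemma~\ref{lem:balanced}(a),
\begin{gather*}
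Z(x)=-x+O(\sqrt x+u+\eps x)=-(1+o(1))x,\\
Z(x\pm k)-Z(x)=O(\sqrt x+\eta x)=O(\sqrt x).
\end{gather*}
Since $\Delta_T(x_j)'=0$ for all $j$, we get $\|b'\|=O(1/\eps)$. Then~\eqref{eq:dom} gives $M_{jj}b_j'=(1+o(1))x$. So $b_j'=\Theta(x/\eps)$, while $b_{j-1}'=O(u/\eps)$ is of smaller order.

Now subtract~\eqref{eq:total} at $t=x$ from~\eqref{eq:total} at $t=x\pm k$. The terms with $l\notin\{j-1,j\}$ contribute $O(1)$, by the estimates in the proof of Lemma~\ref{lem:two}. Hence
\[
(g_j^\pm)'=\big(\theta(x\pm k)-\theta(x)\big)(b_j'-b_{j-1}')+O(\sqrt x)=\pm\Theta(\eta x/\eps)+O(\sqrt x).
\]
Finally, $\eta x/\eps=\sqrt{Lx}$, which dominates $\sqrt x$.
\end{proof}

\subsection{Extending a chain}

We now show that a strictly valid chain can be extended by one run length at all but a small fraction of the parameters.

\begin{lem}\label{lem:extend}
Let $T$ be a chain with largest element $u$ that is strictly valid on a closed interval $J\subseteq[\eps,2\eps]$. Then $J$ can be split into at most $2+O(\lambda u|J|/\eps)$ intervals with the following property. After removing an initial segment of length $O(\eps\sqrt L(\lambda u)^{-3/2})$ from any of them, some chain $T\cup\{x\}$ is strictly valid on what remains.
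\end{lem}
\begin{proof}
Call $x$ \emph{admissible} if $\lambda u/5\leq x\leq2\lambda u$. Write $T_x=T\cup\{x\}$, and let $g^\pm(x)=\Delta_{T_x}(x\pm k)$. All pairs below use the parameter $b_u$ of $P_T$.

\emph{Step 1: the old weights barely move.} By~\eqref{eq:identity} and Lemma~\ref{lem:dual},
\[
\GKL(Q_T\|Q_{T_x})\leq\Phi_{T_x}-\Phi_T\leq e^{-sx}.
\]
By~\eqref{eq:hell}, the two outputs differ by $O(e^{-sx/2})$ at every point. Evaluate them at the points of $T$. Since $W_v(y)=0$ for $y<v$ and $W_v(v)=(1-p)^v$, forward substitution shows that the old weights differ by at most $e^{O(u)-sx/2}$. These weights are at least $e^{-O(u)}$, so the old parameters $b_j$ change by $e^{-\Omega(x)}$. The new point affects the old gaps $g_j^\pm$ by $e^{-\Omega(x)}$ as well. Hence the old gaps are at least $x^{-3}$ throughout $J$.

Moreover, Lemma~\ref{lem:two} shows that, near $x$, the gap $\Delta_{T_x}$ agrees up to negligible errors with the gap of $(x,b)$, where $b$ is the parameter of $x$ in $P_{T_x}$. Suppose that some balanced pair $(x,\hat b)$ has $\hat\Psi(x)=0$. Since $\Psi(x)$ increases with $b$, Lemmas~\ref{lem:dual}(a) and~\ref{lem:ops}(b) force $b=\hat b+O(x^{-4})$. In this case
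\begin{equation}\label{eq:transfer}
P_{T_x}(x)>0,\qquad g^\pm(x)=\hat\Psi(x\pm k)+O(x^{-4}).
\end{equation}

\emph{Step 2: at every $\alpha\in J$, some $T_x$ is regular with $g^\pm(x)\geq-O(\delta)$.} For each admissible $x$, \eqref{eq:slope} and continuity give a value of $b$ with $\nabla\Psi(x)=0$. The resulting pair is balanced. The value is unique, because $\theta(x)$ increases with $b$ and $\partial_b\nabla\Psi>0$ on balanced pairs. Let $d(x)$ be the corresponding value of $\Psi(x)$.

We have $d(x)=U_u(x)+o(u)$. By Lemma~\ref{lem:single}(a), $d$ is positive at the smallest admissible point and negative at the largest. So we can choose $x$ with $d(x-k)\geq0>d(x)$.

Move the pair that defines $d(x-k)$ to $x$, using Lemma~\ref{lem:ops}(a). This gives a balanced pair $(x,b')$ with
\[
\Psi'(x)=d(x-k)+O(\eta),\qquad\nabla\Psi'(x-k)=O(\delta),\qquad\nabla\Psi'(x)=O(\eta).
\]
Changing $b'$ by $O(1)$ turns it into the pair that defines $d(x)$. Hence $d(x)=d(x-k)+O(\eps)$, and both values are $O(\eps)$.

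We may therefore reweight either of these two pairs at $x$, and both lead to the same $\hat b$. Starting from the pair that defines $d(x)$, we get $\hat\Psi(x+k)=-\Theta(\rho)d(x)\geq0$. Starting from $(x,b')$, we get
\[
\hat\Psi(x-k)=O(\delta)+\Theta(\rho)\big(d(x-k)+O(\eta)\big)\geq-O(\delta).
\]
The claim follows from~\eqref{eq:transfer}.

\emph{Step 3: if $T_x$ is regular and $g^-(x)=O(\delta)$, then $T_{x-k}$ is regular, with $g^+(x-k)=O(\delta)$ and $g^-(x-k)=\Theta(\eta)$.} The pair of $T_x$ is balanced, with $\Psi(x)$ negligible and $\Psi(x-k)=O(\delta)$. In particular $U_u(x)=o(u)$, so $x>2\lambda u/9$, and $x-k$ is admissible. Moving the pair to $x-k$ gives $\Psi'(x-k)=O(\eta)$ and $\nabla\Psi'(x-k)=O(\delta)$. Reweighting then gives $\hat\Psi(x-k)=0$ and $\hat\Psi(x)=O(\delta+\rho\eta)=O(\delta)$. The second difference of $\hat\Psi$ is $\Theta(\eta)$, so the claim follows from~\eqref{eq:transfer}.

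\emph{Step 4: sweeping $J$.} Start at the left end of $J$ with the point $x$ from Step 2, and increase $\alpha$. By Lemma~\ref{lem:motion}, $g^+(x)$ increases and $g^-(x)$ decreases, both at speed $\Theta(\sqrt{Lx})$. End the stage as soon as $g^-(x)\leq x^{-3}$, or when $J$ ends.

During the stage $T_x$ is regular. It is strictly valid except on an initial segment of length $O(\delta/\sqrt{Lx})=O(\eps\sqrt L\,x^{-3/2})$. If $J$ has not ended, Step 3 lets us start a new stage with $x-k$. The constants do not accumulate, since every stage after the first ends with $g^-=x^{-3}$ or at the end of $J$. Every stage other than the first and the last has length $\Omega(\eta/\sqrt{Lx})=\Omega(\eps/(\lambda u))$. This bounds the number of stages.
\end{proof}

\begin{coro}\label{cor:infinite}
For all $\alpha\in[\eps,2\eps]$ outside a set of measure $O(\eps^{3/2})$, each class contains an infinite sequence $x_0<x_1<\cdots$ all of whose initial segments are strictly valid chains at $\alpha$.
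\end{coro}
\begin{proof}
Fix a class $i$. The chain $\{i\}$ is strictly valid on $[\eps,2\eps]$. Apply Lemma~\ref{lem:extend} repeatedly, and let $N_n$ be the number of intervals produced at level $n$. Since $(\lambda/5)^n\leq x_n\leq k(2\lambda)^n$, we have $N_n\leq2N_{n-1}+O((2\lambda)^n)$. So $N_n=O((2\lambda)^n)$. The total length removed is at most a constant times
\[
\sum_{n\geq1}(2\lambda)^n\,\eps\sqrt L\,(\lambda/5)^{-3n/2}=O\big(\eps\sqrt{L/\lambda}\big)=O(\eps^{3/2}).
\]
Now take the union over the $k$ classes.
\end{proof}

\section{Singularities of the capacity}\label{sec:sing}

\subsection{Proof of Theorem~\ref{thm:curve}}

Let $\alpha^*\in(\eps,2\eps)$ be as in Corollary~\ref{cor:infinite}. We suppose that $\alpha^*$ is smooth and derive a contradiction.

\paragraph{Constants}
Let $T$ be a union of chains, one in each class. Since $b_0\geq-O(1)$, we have $Q_T(y)=\Omega(p^{y/k})$. For every $\xi>0$, the binomial theorem gives $B_t(t+km)\leq(1+\xi)^m(1+1/\xi)^t$. Choose a constant $\xi$ with $p(1+\xi)^2$ bounded below $1$. Then there is a constant $K$ such that
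\begin{equation}\label{eq:chi}
\chi_t:=\sum_yW_t(y)^2/Q_T(y)\leq e^{Kt}/4\quad\text{for all }t.
\end{equation}
Fix a constant $a\geq1$ with $sa\geq3K+3$. We may assume that $(10a)^{k+1}<\lambda/5$.

\paragraph{Choosing a scale}
An interval of the form $(Z,(10a)^{k+1}Z]$ contains at most one element of each of the $k$ sequences. By the pigeonhole principle, there are arbitrarily large $X$ such that $(X,10aX]$ contains no element of any of them. Fix such an $X$, and let $T$ consist of all elements that are at most $X$.

Thus $T$ is a union of $k$ chains that are strictly valid at $\alpha^*$. If $x_n$ is the largest element of one of them, then $2\lambda x_n\geq x_{n+1}>10aX$. So $\lambda x_n/5>aX$, and Lemma~\ref{lem:structure} applies to all inputs up to $aX$.

\paragraph{The first exit}
Let $\alpha_1$ be maximal such that all $k$ chains are valid on $[\alpha^*,\alpha_1]$. By Lemmas~\ref{lem:structure} and~\ref{lem:motion}, for large $X$,
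\[
X^{-4}\leq\alpha_1-\alpha^*\leq O(\eps\lambda/X).
\]
The lower bound holds because all gaps $g_j^\pm$ start at $X^{-3}$ or more and move at speed $O(\sqrt{LX})$. The upper bound holds because the last gap $g_n^-$ of any chain starts at $O(\eta)$ and decreases at speed $\Theta(\sqrt{Lx_n})$.

At $\alpha_1$ some gap $g_j^-=\Delta_T(t)$ vanishes, where $t=x_j-k\leq X$. All the chains remain regular on $[\alpha_1,\alpha_1+X^{-4}]$.

\paragraph{The contradiction}
Put $E(\alpha)=\Phi(p(\alpha),s(\alpha))-\Phi_T\geq0$ and $h=e^{-(K+1)X}$. On $[\alpha^*,\alpha_1]$, we have $\Delta_T\geq0$ at all inputs up to $aX$. So Lemma~\ref{lem:dual}(b) gives
\[
E(\alpha)=O(e^{-saX})=O(e^{-(3K+3)X})\qquad\text{for }\alpha\in[\alpha^*,\alpha_1].
\]
At $\alpha_1+h$, Lemma~\ref{lem:motion} gives $\Delta_T(t)\leq-h$. Add mass $w$ at $t$ to $P_T$. By~\eqref{eq:identity} and~\eqref{eq:hell}, this increases $F$ by at least $wh-w^2\chi_t$. Taking $w=h/(2\chi_t)$ and using~\eqref{eq:chi}, we get
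\[
E(\alpha_1+h)\geq h^2e^{-KX}=e^{-(3K+2)X}.
\]
This bound holds no matter which other gaps vanish at $\alpha_1$. Consequently,
\[
E(\alpha_1+h)-3E(\alpha_1)+3E(\alpha_1-h)-E(\alpha_1-2h)\geq e^{-(3K+2)X}-O(e^{-(3K+3)X}).
\]
On the other hand, for large $X$ these four points lie in a fixed compact neighborhood of $\alpha^*$ on which $p$ and $\Phi$ are of class $C^3$. By Lemma~\ref{lem:motion}, $|E'''|\leq X^{O(1)}$ between them. So the left-hand side is at most
\[
h^3X^{O(1)}=e^{-(3K+3)X}X^{O(1)}.
\]
This is a contradiction for large $X$. \qed

\subsection{The capacity curve}

\begin{thm}\label{thm:main}
Let $(q,k)$ be any pair other than $(3,1)$ and $(2,1),\dots,(2,5)$. Then the equation $\gamma(p)=C_0$ has a solution in $(0,1)$. Let $p_c$ be any solution, and let $J_\eps$ be the interval of length $\eps$ adjacent to $p_c$ on which $\gamma>C_0$. Then the set of $p\in J_\eps$ that have a neighborhood on which $\Ca$ is of class $C^3$ has measure $O(\eps^{3/2})$ as $\eps\to0$.
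\end{thm}
\begin{proof}
We first check that $\inf_p\gamma(p)<C_0$. Note that $\gamma(p)\to1$ as $p\to1$.
\begin{itemize}
\item If $q\geq4$, then $C_0\geq\log3>1$.
\item If $q=3$ and $k\geq2$, then $C_0\geq\log(1+\sqrt3)>1$.
\item If $q=2$ and $k\geq6$, then $\gamma(1/10)\leq\frac5{18}\log10<0.64<\log1.9<C_0$.
\end{itemize}
In the variable $v=\log(1/p)$, we have $\gamma=v/k+v/(e^v-1)$. This function is strictly convex and tends to infinity with $v$. So a solution $p_c$ exists, and $\gamma'(p_c)\neq0$ at every solution.

By Lemma~\ref{lem:lip}, the map $p\mapsto\alpha=\gamma(p)-\Ca(p)$ is bi-Lipschitz near $p_c$. It vanishes at $p_c$ and is positive on $J_\eps$. Apply Theorem~\ref{thm:curve} to its inverse $p(\alpha)$. Here $s(\alpha)=\Ca(p(\alpha))$, so $\Phi$ is constant along the curve by~\eqref{eq:cap}.

If $\Ca$ is of class $C^3$ near a point of $J_\eps$, then so is $\alpha(p)$, and its derivative does not vanish. Its inverse is then of class $C^3$ too, so the corresponding $\alpha$ is smooth. Summing the bound of Theorem~\ref{thm:curve} over dyadic intervals completes the proof.
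\end{proof}

To make the phrase ``closed form'' precise, call a function of $p$ \emph{finitely expressible} if its graph is first-order definable over the real numbers with $+$, $\times$, $<$, $\exp$ and real constants. This allows logarithms, case distinctions, solutions of implicit equations, and nested maxima and minima over finitely many real variables. In particular, it allows any optimization of entropies over finite alphabets of fixed size, with probabilities that are themselves finitely expressible.

\begin{coro}\label{cor:formula}
For the pairs in Theorem~\ref{thm:main}, $\Ca$ is not analytic on any open subset of $(0,1)$ of full measure, and it is not finitely expressible.
\end{coro}
\begin{proof}
The first claim is immediate. The real exponential field is o-minimal~\cite{Wil96}. A function of one variable that is definable in an o-minimal expansion of the real field is of class $C^3$ outside a finite set~\cite[Chapter 7]{vdD98}. This gives the second claim.
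\end{proof}

\subsection{The mean-limited capacity}

For $m\geq1$, let $\widehat C(m)=\sup\{I(X;Y_X):\E[X]=m\}$. For $k=1$, this is the mean-limited capacity studied in~\cite{CR19}, at output mean $m/(1-p)$.

\begin{coro}\label{cor:mean}
For every $k\geq1$ and every $p\in(0,1)$, the function $\widehat C$ is non-analytic at uncountably many points.
\end{coro}
\begin{proof}
By~\eqref{eq:legendre} and truncation, $\log\Phi(p,s)=\max_{m\geq1}(\widehat C(m)-sm)$. The maximum is attained because $\widehat C$ is concave, continuous and sublinear. Theorem~\ref{thm:curve} with constant $p$ shows that $\Phi(p,\cdot)$ is non-analytic at uncountably many $s$.

Suppose that $\widehat C$ is analytic outside a countable set. On each interval of analyticity, either $\widehat C$ is affine or $\widehat C''<0$ outside a countable set. Let $m$ be a maximizer for $s$. If $\widehat C$ is analytic at $m$ and $\widehat C''(m)<0$, then $\Phi(p,\cdot)$ is analytic at $s$. If $m$ lies inside an affine piece, then $s$ is one of countably many slopes. Only countably many $m$ remain. Each is a maximizer for an interval of values of $s$, inside which $\log\Phi$ is affine. So $\Phi(p,\cdot)$ is non-analytic at only countably many $s$, a contradiction.
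\end{proof}

\section{Conclusions and future directions}

For all but six choices of alphabet size and step, the capacity of the geometric sticky channel is constant on an explicit interval and is singular on a set of positive measure next to it. So an exact formula in one range of parameters need not extend to the whole curve, even piecewise. For these channels, a complete description of the capacity must involve an infinite process, such as the chains of Section~\ref{sec:chains}.

The main open case is the unconstrained binary channel with $k=1$. There $\gamma-\Ca\geq1-\log2$ for all $p$, so our small parameter is not available. We expect a similar cascade of run lengths when $p$ is large, but we have no proof. It would also be interesting to know whether the singular set contains an interval.

Finally, deletions merge runs, so the best length for a run depends on its neighbors. We do not know whether this dependence smooths out the hops, or whether the capacity of the deletion channel is singular too.

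\end{document}
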